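\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\spann}{span}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\supp}{supp}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\pp}{\boldsymbol{+}}
\newcommand{\AER}{\forall\exists\RR}
\newcommand{\pa}{{\ast}}

\title{Generalized mass action systems:\\
Exact sign conditions for unique existence\\
and the complexity of existence\\ of complex balancing equilibria}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
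For reaction networks with power-law kinetics, M\"uller and Regensburger showed
that a nonempty set of complex balancing equilibria meets every stoichiometric compatibility class exactly once,
provided the network is conservative and the stoichiometric and kinetic-order subspaces have the same sign vectors.
We replace these hypotheses by conditions on sign vectors
that are necessary and sufficient for the conclusion to hold for all rate constants.
This corrects the characterization by M\"uller, Hofbauer, and Regensburger, which we show to be false,
and it reverses their finding that sign vectors do not suffice.
We then study existence without uniqueness.
For conservative networks whose stoichiometric subspace is in general position,
existence is again characterized by sign vectors.
In general it is not, and deciding it is complete for the universal-existential theory of the reals,
even for reversible isomerization networks with both deficiencies equal to zero.
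\end{abstract}

\noindent
{\bf Key words.} chemical reaction network theory, generalized mass action kinetics, complex balancing,
Birch's theorem, oriented matroids, theory of the reals

\smallskip\noindent
{\bf AMS subject classifications.} 92C42, 52C40, 14P10, 68Q17

\section{Introduction}

By the classical work of Horn, Jackson, and Feinberg \cite{HJ,Horn,Feinberg},
a mass action system that has one complex balancing equilibrium
has exactly one in each stoichiometric compatibility class.
The statement involves no condition on the values of the rate constants,
which are rarely known in applications.
One would like to know to what extent it survives
when the exponents in the rate functions differ from the stoichiometric coefficients.

M\"uller and Regensburger \cite{MR} introduced generalized mass action systems to address this question.
Such a system has a stoichiometric subspace $S$ and a kinetic-order subspace $\tilde S$.
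Their main theorem \cite[Theorem~3.10]{MR} recovers the classical statement
if $S$ and $\tilde S$ have the same sign vectors and the network is conservative.
They also characterized uniqueness by sign vectors; see \cite{MFR} for extensions.
Craciun, M\"uller, Pantea, and Yu \cite{CMPY} weakened the hypotheses of the main theorem to a closure condition.
Finally, M\"uller, Hofbauer, and Regensburger \cite[Theorems~14 and~45]{MHR}
stated necessary and sufficient conditions for unique existence.
One of these, called nondegeneracy, depends on the numerical values of the kinetic orders,
and they concluded that sign vectors cannot characterize unique existence.
Their criterion has been implemented in \cite{AMR}.

In this work, we first determine the exact range of the theorem of M\"uller and Regensburger.
Theorem~\ref{main} states that unique existence holds for all rate constants
if and only if $\dim S=\dim\tilde S$ and two conditions on sign vectors are satisfied.
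Moreover, once uniqueness is guaranteed by sign vectors,
existence in every class holds either for all rate constants that admit a complex balancing equilibrium or for none.
The result contradicts \cite{MHR}, and in Section~\ref{exMHR} we verify directly
that the criterion given there is not sufficient.
The use of Hadamard's inversion theorem is taken from \cite{MHR},
and our second sign condition is related to condition (ii) and Proposition~21 of that paper.
Our proof of its necessity adapts an argument of Aganagi\'c and Cottle \cite{AC} for linear complementarity problems.

We then drop uniqueness.
Sufficient conditions for existence have been obtained from degree theory,
for generalized mass action systems in \cite[Theorem~3.8]{MR}
and for sparse polynomial systems in \cite{BDG,Bihan}.
To our knowledge, no characterization is known; see also the discussion in \cite{DM}.
Theorem~\ref{mainex} gives one, in terms of sign vectors,
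for conservative networks with $S$ in general position and arbitrary $\tilde S$.
Examples show that sign vectors no longer determine existence if either hypothesis is omitted.
Theorem~\ref{maincomp} explains the difficulty:
deciding existence for all rate constants is as hard as deciding an arbitrary sentence
$\forall u\,\exists v\ldots$ over the real numbers.
B\"urgisser and Cucker \cite{BC} proved the analogous statement for the surjectivity of a given rational function.
In our setting, no coefficient can be prescribed, since every term carries its own free parameter.

\subsection*{Organization of the work}

Section~\ref{sec:gmas} collects the definitions and facts that we need from \cite{MR}.
In Section~\ref{sec:cbe}, we treat the bijectivity and the surjectivity of an exponential map
and the complexity of the latter, and we derive the main results.
Section~\ref{sec:exa} contains three examples, and Section~\ref{sec:con} a summary.
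Two lemmas on sign vectors are proved in the Appendix.

\subsection*{Notation}

The symbols $\RR_>$ and $\RR_\ge$ stand for the positive and the nonnegative reals.
For $x,y\in\RR^n$, the relations $x>0$ and $x\ge0$, the product $x\circ y$, the exponential $\e^x$,
and the sign vector $\sigma(x)\in\{-,0,+\}^n$ are understood componentwise, and $x^y=\prod_i x_i^{y_i}$ for $x>0$.
For a subspace $L$, we put $\sigma(L)=\{\sigma(x)\mid x\in L\}$ and $\sigma(L)_\ge=\sigma(L)\cap\{0,+\}^n$.
Sign vectors are ordered componentwise by $0<+$ and $0<-$, and $\pp=(+,\ldots,+)^T$.
For a sign vector $\tau$, the sign vectors $\tau^+,\tau^-\in\{0,+\}^n$ have the entry $+$
exactly where $\tau$ has the entry $+$ and $-$, respectively.

\section{Generalized mass action systems} \label{sec:gmas}

\begin{definition}
A generalized chemical reaction network on $n$ species is a finite directed graph without loops or isolated vertices.
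Its vertices are complexes $y\in\RR^n_\ge$, its edges $y\to y'$ form the set $\mathscr R$ of reactions,
and the complexes carry pairwise distinct kinetic complexes $\tilde y\in\RR^n_\ge$.
Together with rate constants $k\in\RR_>^{\mathscr R}$, it defines the generalized mass action system
\[
\frac{dc}{dt}=\sum_{y\to y'\in\mathscr R}k_{y\to y'}\,c^{\tilde y}\,(y'-y).
\]
The stoichiometric and the kinetic-order subspace are
\[
S=\spann\{y'-y\mid y\to y'\in\mathscr R\},\qquad
\tilde S=\spann\{\tilde y'-\tilde y\mid y\to y'\in\mathscr R\}.
\]
\end{definition}

The stoichiometric compatibility classes, or {\em classes} for short, are the sets $(c'+S)\cap\RR^n_\ge$ with $c'>0$.
A point $c>0$ is a {\em complex balancing equilibrium} if, at every complex,
the rates $k_{y\to y'}c^{\tilde y}$ of the incoming and of the outgoing reactions have the same sum.
These points form the set $\tilde Z$.
The network is {\em conservative} if $\pp\in\sigma(S^\bot)$,
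and it is {\em weakly reversible} if every reaction lies on a directed cycle.
Weak reversibility is necessary for $\tilde Z\ne\emptyset$ \cite[Proposition~2.18]{MR}.
A weakly reversible network with $m$ complexes and $l$ connected components has the deficiencies
$\delta=m-l-\dim S$ and $\tilde\delta=m-l-\dim\tilde S$.

\subsection*{Results}

The following facts are contained in \cite[Section~2.2 and the proof of Proposition~3.2]{MR}.

\begin{proposition} \label{known}
Consider a weakly reversible generalized chemical reaction network.
\begin{enumerate}
\item If $c^*\in\tilde Z$, then $\tilde Z=\{c^*\circ\e^{z}\mid z\in\tilde S^\bot\}$.
\item For every $c^*>0$, there are rate constants such that $c^*\in\tilde Z$.
\item If $\tilde\delta=0$, then $\tilde Z\neq\emptyset$ for all rate constants.
If $\delta=0$, then $\tilde Z$ contains all positive equilibria.
\end{enumerate}
\end{proposition}

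\section{Complex balancing equilibria} \label{sec:cbe}

Let $S$ and $\tilde S$ be arbitrary subspaces of $\RR^n$. We consider two conditions on their sign vectors:
\begin{itemize}
\item[(U)] $\sigma(S)\cap\sigma(\tilde S^\bot)=\{0\}$.
\item[(P)] For every nonzero $\tau\in\sigma(\tilde S^\bot)$ with $\tau^+\in\sigma(S)$,
there is a nonzero $\rho\in\sigma(S^\bot)$ with $\rho\le\tau^-$.
\end{itemize}
Condition (U) is the uniqueness condition of \cite{MR}, and (P) will account for properness.
Since $0\in\sigma(S)$, condition (P) applies in particular to sign vectors $\tau$ without positive entries.

\subsection{The map $F$}

As in \cite{MR}, we encode the intersections of $\tilde Z$ with the classes in a single map.

\begin{definition} \label{defF}
Let the columns of $V\in\RR^{n\times d}$ and $\tilde V\in\RR^{n\times\tilde d}$ be bases of $S^\bot$ and $\tilde S^\bot$,
and let $w^i\in\RR^d$ and $\tilde w^i\in\RR^{\tilde d}$ be the rows of these matrices.
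Let $C^\circ=\{V^Tc'\mid c'>0\}$, which is an open convex cone. For $c^*>0$, we define
\[
F\colon\RR^{\tilde d}\to C^\circ,\qquad
F(\lambda)=V^T(c^*\circ\e^{\tilde V\lambda})=\sum_{i=1}^n c_i^*\,\e^{\langle\lambda,\tilde w^i\rangle}\,w^i .
\]
\end{definition}

Since $\ker V^T=S$, the solutions of $F(\lambda)=V^Tc'$ correspond bijectively
to the points $c^*\circ\e^z$ with $z\in\tilde S^\bot$ that lie in $c'+S$.
The question of injectivity is settled.

\begin{theorem}[{\cite[Theorem~3.6]{MR}}] \label{inj}
The map $F$ is injective for all $c^*>0$ if and only if it is an immersion for all $c^*>0$,
and this is the case if and only if {\rm(U)} holds.
\end{theorem}

\subsection{Bijectivity of $F$}

We first show that (P) prevents preimages from escaping to infinity.

\begin{proposition} \label{proper}
If {\rm(P)} holds, then $F\colon\RR^{\tilde d}\to C^\circ$ is proper for all $c^*>0$.
\end{proposition}

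\begin{proof}
Otherwise, there are $c^*,c'>0$ and a sequence with $|\lambda^j|\to\infty$ and $F(\lambda^j)\to V^Tc'$.
Put $z^j=\tilde V\lambda^j$ and $x^j=c^*\circ\e^{z^j}$.
After passing to a subsequence, every component of $z^j$ tends to $+\infty$, is bounded, or tends to $-\infty$.
Let $\tau$ have the entries $+$, $0$, and $-$ accordingly.
Then $\tau\neq0$, and $\tau\in\sigma(\tilde S^\bot)$ by Lemma~\ref{limit}.

Since $V^Tx^j$ is bounded, $x^j$ stays at bounded distance from $S$.
Its components tend to $+\infty$ where $\tau_i=+$, and they are bounded elsewhere.
Hence $\tau^+\in\sigma(S)$, again by Lemma~\ref{limit}.
By (P), there is a nonzero $v\in S^\bot$ with $v\ge0$ such that $v_i>0$ implies $\tau_i=-$.
Thus $\langle v,x^j\rangle\to0$.
However, $V^Tx^j\to V^Tc'$ and $v\in\im V$ give $\langle v,x^j\rangle\to\langle v,c'\rangle>0$.
\end{proof}

Conversely, in the presence of (U), a violation of (P) yields an explicit class that is missed.

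\begin{proposition} \label{missed}
If {\rm(U)} holds and {\rm(P)} fails, then there is no $c^*>0$ for which $F$ is surjective.
\end{proposition}

\begin{proof}
Let $z\in\tilde S^\bot$ be a vector whose sign vector violates (P),
and let $I$, $J$, and $N$ be the sets of indices where $z$ is positive, zero, and negative.
Then $I\cup N\neq\emptyset$, and there is $u^+\in S$ with $u^+\ge0$ and $\supp u^+=I$.
By Lemma~\ref{gordan}, there is also $u\in S$ with $u_i>0$ for all $i\in N$.

Given $c^*>0$, define $p\in\RR^n_\ge$ by
\[
p_i=c_i^*\quad\text{for }i\in I\cup J,\qquad p_i=0\quad\text{for }i\in N .
\]
For small $\varepsilon>0$, we have $c'=p+\varepsilon u>0$, and $c'+S=p+S$.
Suppose that this coset contains a point $x=c^*\circ\e^{z'}$ with $z'\in\tilde S^\bot$.
For $t>0$, consider
\[
p-x+t\,u^+\in S\qquad\text{and}\qquad -z'+t\,z\in\tilde S^\bot .
\]
For $i\in J$, their components are $c_i^*(1-\e^{z_i'})$ and $-z_i'$, which have the same sign.
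For $i\in N$, they are $-x_i$ and $-z_i'+tz_i$, which are both negative for large $t$.
For $i\in I$, both are positive for large $t$.
Hence the two vectors have the same nonzero sign vector, contrary to (U).
Therefore $V^Tc'$ is not in the image of $F$.
\end{proof}

\begin{theorem} \label{bij}
The following statements are equivalent:
\begin{enumerate}
\item $F$ is a real analytic isomorphism onto $C^\circ$ for all $c^*>0$.
\item $F$ is bijective for all $c^*>0$.
\item $F$ is injective for all $c^*>0$ and surjective for at least one $c^*>0$.
\item $\dim S=\dim\tilde S$, and {\rm(U)} and {\rm(P)} hold.
\end{enumerate}
\end{theorem}

\begin{proof}
$(1\Rightarrow2\Rightarrow3)$: These implications are trivial.

$(3\Rightarrow4)$: By Theorem~\ref{inj}, condition (U) holds and $F$ is an immersion, so $\tilde d\le d$.
If $\tilde d<d$, the image of $F$ has measure zero. Hence $\tilde d=d$.
Condition (P) follows from Proposition~\ref{missed}.

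$(4\Rightarrow1)$: By Theorem~\ref{inj} and Proposition~\ref{proper},
$F$ is a proper local diffeomorphism from $\RR^d$ to the open convex set $C^\circ\subseteq\RR^d$.
Such a map is a diffeomorphism by Hadamard's theorem \cite[Theorem~B]{Gordon}.
The inverse is analytic by the inverse function theorem.
\end{proof}

Theorem~\ref{bij} contains the sufficient conditions of \cite{MR,CMPY}.
Indeed, suppose that $\dim S=\dim\tilde S$ and that every sign vector of $S$ lies below a sign vector of $\tilde S$.
A sign vector $\tau$ that violates (U) or (P) lies below a sign vector of $S$;
for (P), take $tu^+-u$ with large $t$ in the proof of Proposition~\ref{missed}.
Then $0\neq\tau\in\sigma(\tilde S^\bot)$ lies below a sign vector of $\tilde S$, which orthogonality forbids.

\subsection{Surjectivity of $F$}

We now give up injectivity and allow $\tilde d\ne d$.
The next result extends \cite[Theorem~3.8]{MR}, which is the case where $\Theta$ is a lattice isomorphism.
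The fixed point argument in the proof is the standard one for variational inequalities \cite{HS}.

\begin{theorem} \label{surj}
Let $\pp\in\sigma(S^\bot)$.
Suppose that there is an order-preserving map $\Theta\colon\sigma(S^\bot)_\ge\to\sigma(\tilde S^\bot)_\ge$
with $\Theta(\tau)\ge\tau$ for all $\tau$ and $\Theta(\tau)\neq\pp$ for all $\tau\neq\pp$.
Then $F$ is surjective for all $c^*>0$.
\end{theorem}

\begin{proof}
Fix $c^*,c'>0$. The polytope
\[
K=\{v\in S^\bot\mid v\ge0,\ \langle v,c'\rangle=1\}
\]
contains a vector $v^0>0$ and hence spans $S^\bot$.
Let $K_0$ be the compact set of its points that have a zero component.
For each $\tau\in\sigma(S^\bot)_\ge$, choose $z^\tau\in\tilde S^\bot$ with $\sigma(z^\tau)=\Theta(\tau)$,
and write $\bar z=z^{\pp}>0$. Define the continuous map
\[
\psi\colon K\to\tilde S^\bot,\qquad
\psi(v)=\sum_{\tau\in\sigma(S^\bot)_\ge}\Big(\prod_{i\in\supp\tau}v_i\Big)\,z^\tau .
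\]
The coefficient of $z^\tau$ is positive if $\tau\le\sigma(v)$ and zero otherwise.
Since $\Theta$ preserves the order, $\sigma(\psi(v))=\Theta(\sigma(v))$.
Thus $\psi(v)\ge0$, and $v_i>0$ implies $\psi_i(v)>0$. If $v\in K_0$, then $\psi(v)$ has a zero component.

Let $T>0$. For $v\in K$, there is a unique $t\in\RR$, depending continuously on $v$, such that
\[
x(v)=c^*\circ\e^{\,t\bar z-T\psi(v)}\qquad\text{satisfies}\qquad\langle v^0,x(v)\rangle=1 .
\]
For $v\in K_0$, an index $i$ with $\psi_i(v)=0$ gives $v^0_ic^*_i\e^{t\bar z_i}\le1$.
Hence $t\le\bar t$ for a constant $\bar t$ independent of $T$ and $v\in K_0$, and
\[
\langle v,x(v)\rangle\le\sum_{i=1}^n v_i\,c_i^*\,\e^{\,\bar t\bar z_i-T\psi_i(v)}\qquad\text{on }K_0 .
\]
As $T\to\infty$, the right-hand side decreases to zero pointwise, and hence uniformly on $K_0$ by Dini's theorem.
We fix $T$ such that $\langle v,x(v)\rangle<1$ on $K_0$.

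Let $\pi$ be the nearest point projection onto $K$.
By Brouwer's theorem, the map $v\mapsto\pi(v+x(v)-c')$ has a fixed point $v^*\in K$.
This means that $v^*$ maximizes the linear function $h(v)=\langle v,x(v^*)-c'\rangle$ on $K$.
Since $h(v^0)=0$, we obtain $\langle v^*,x(v^*)\rangle\ge1$, so $v^*\notin K_0$.
Thus $v^*$ lies in the relative interior of $K$, and $h$ is constant on $K$ with value $h(v^0)=0$.
It follows that $x(v^*)-c'\in S$, so $V^Tc'$ is in the image of $F$.
\end{proof}

For a large family of subspaces $S$, the criterion is also necessary.

\begin{definition}
The subspace $S$ is {\em simplicial} if $\pp\in\sigma(S^\bot)$ and, for every nonzero $\tau\in\sigma(S^\bot)_\ge$,
the vectors $w^i$ with $\tau_i=0$ are linearly independent.
\end{definition}

The vectors in question lie in a hyperplane of $\RR^d$.
Hence $S$ is simplicial if $\pp\in\sigma(S^\bot)$ and $S$ is in {\em general position},
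that is, all $d\times d$ minors of $V$ are nonzero.

\begin{theorem} \label{simp}
Let $S$ be simplicial. The following statements are equivalent:
\begin{enumerate}
\item $F$ is surjective for all $c^*>0$.
\item $F$ is surjective for at least one $c^*>0$.
\item $\sigma(S^\bot)_\ge\subseteq\sigma(\tilde S^\bot)$.
\end{enumerate}
\end{theorem}

\begin{proof}
$(3\Rightarrow1)$: Apply Theorem~\ref{surj} with the inclusion as $\Theta$. The implication $(1\Rightarrow2)$ is trivial.

$(2\Rightarrow3)$: Let $v\in S^\bot$ be nonzero with $v\ge0$, and let $J=\{i\mid v_i=0\}$.
The point $\sum_{i\in J}w^i$ lies in the closure of $C^\circ$.
Hence there are $x^j=c^*\circ\e^{z^j}$ with $z^j\in\tilde S^\bot$ and $V^Tx^j\to\sum_{i\in J}w^i$.
Since $v\in\im V$, we get $\langle v,x^j\rangle\to\sum_{i\in J}v_i=0$, so $x_i^j\to0$ for $i\notin J$.
By linear independence, $x_i^j\to1$ for $i\in J$.
Thus $-z^j$ is bounded on $J$ and tends to $+\infty$ elsewhere.
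By Lemma~\ref{limit}, $\sigma(v)\in\sigma(\tilde S^\bot)$.
\end{proof}

\subsection{Complexity of surjectivity} \label{sec:comp}

The class $\AER$ consists of the problems that reduce in polynomial time
to deciding sentences $\forall u\,\exists v\,\varphi(u,v)$ over the reals, with $\varphi$ quantifier-free.
It contains the level $\Pi_2^p$ of the polynomial hierarchy.
We use the fact that deciding
\begin{equation} \label{quartic}
\forall u\in\RR^a\ \exists v\in\RR^b\colon\ f(u,v)=0
\end{equation}
for integer polynomials $f$ of degree at most four is $\AER$-complete \cite[Proposition~2.1]{SS}.

We will encode such sentences by equations in which every term has its own positive parameter.
A {\em posynomial system} consists of $d$ equations $P_i(\xi)=1$ for $\xi\in\RR^d_>$.
Each $P_i$ is a sum of at least two Laurent monomials, possibly repeated,
and every term is multiplied by its own positive parameter.
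We number the terms from $1$ to $n$.
Let $w^j\in\RR^d$ be the unit vector of the equation that contains term $j$,
and let $\tilde w^j\in\mathbb Z^d$ be the exponent vector of this term.
We call the system {\em regular} if the matrix $\tilde V$ with rows $\tilde w^j$ has rank $d$.
Equivalently, $\xi=(1,\ldots,1)$ is the only positive point where all monomials equal $1$.

\begin{lemma} \label{network}
A regular posynomial system is solvable for all parameters if and only if the map $F$
given by its vectors $w^j$ and $\tilde w^j$ is surjective for all $c^*>0$.
Moreover, one can compute in polynomial time a conservative network with the corresponding subspaces $S$ and $\tilde S$
that consists of reactions $X\rightleftharpoons X'$ between single species,
has integer kinetic complexes, and satisfies $\delta=\tilde\delta=0$.
\end{lemma}

\begin{proof}
With $c^*$ as the parameters, $F(\lambda)=(P_1(\e^\lambda),\ldots,P_d(\e^\lambda))$ and $C^\circ=\RR^d_>$.
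Positive right-hand sides can be absorbed into the parameters. This proves the first claim.

Take one species for each term.
For each equation, join its first species to each of the others by a reversible reaction.
The resulting $n-d$ reversible pairs form a forest with $n$ complexes and $d$ components,
and their reaction vectors span $\ker V^T$. This network is conservative.
Compute an integer basis of $\ker\tilde V^T$ and assign its $n-d$ vectors to the $n-d$ pairs.
Choose integer kinetic complexes that have these vectors as differences along the pairs.
Adding a suitable multiple of $(1,\ldots,1)^T$ on each component makes them nonnegative and pairwise distinct.
Finally, $\delta=\tilde\delta=n-d-(n-d)=0$.
\end{proof}

Equations with terms of both signs can be brought into this form.
Write such an equation as $P=Q$ with positive terms on both sides, introduce a new unknown $\eta$, and replace it by
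\begin{equation} \label{split}
\eta P=1,\qquad\eta Q=1,
\end{equation}
repeating a term if $P$ or $Q$ has only one.
This preserves solvability for all parameters,
and the number of equations and the number of unknowns both grow by one.

Next, we rewrite \eqref{quartic} in terms of arithmetic means of monomials.

\begin{lemma} \label{normal}
It is $\AER$-hard to decide sentences of the form
\begin{equation} \label{sentence}
\forall z_1,\ldots,z_{r_1}>0\ \ \exists z_{r_1+1},\ldots,z_{r_2}>0\colon\quad
M_{j1}+M_{j3}=2M_{j2}\quad(r_2<j\le r),
\end{equation}
where $r\ge r_2+2$ and the $M_{ji}$ are monomials in $z_1,\ldots,z_{r_2}$
with coefficient $1$, nonnegative integer exponents, and degree at most five.
\end{lemma}

\begin{proof}
In \eqref{quartic}, replace each variable by a difference of two positive variables,
and multiply $f$ by $u_0-1$, where $u_0>0$ is a new universal variable.
This does not change the truth of the sentence.
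The new polynomial has degree at most five and vanishes at $(1,\ldots,1)$.
Hence it can be written as $P-Q$, where $P$ and $Q$ have nonnegative integer coefficients with the same sum.
After adding a constant to both, this sum is a power of two, say $2^h$.

By expanding the coefficients in binary, we write $P$ as a list of monomials
whose weights are powers of two with sum $2^h$.
If the list has more than one entry, the least weight occurs at least twice, say with the monomials $M$ and $M'$.
We introduce an existential variable $z$ with the equation $M+M'=2z$
and replace the two entries by $z$ with twice the weight.
This shortens the list, and the process ends with a monomial $M_P$ whose value is $P/2^h$.
We obtain $M_Q$ in the same way and add the equation $M_P+M_P=2M_Q$.
Repeating it ensures $r\ge r_2+2$.
\end{proof}

\begin{theorem} \label{hard}
It is $\AER$-hard to decide whether a regular posynomial system is solvable for all parameters.
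\end{theorem}

\begin{proof}
We construct a system whose solutions along a curve test whether the parameters take certain prescribed values.
If they do not, the curve leads to a solution of the whole system.
If they do, the system reproduces a given sentence \eqref{sentence}.

Put $M_{j1}=M_{j2}=M_{j3}=1$ for $j\le r_2$, and let $N=15r+1$.
The unknowns are $t$, $\ell$, $z_1,\ldots,z_r$, $q_1,\ldots,q_{r_1}$, $R$, and $y$.
Every $\pa$ below stands for a separate positive parameter:
\begin{align}
\ell&=\pa+\pa\,t, \label{ea}\\
(\pa\,t^3-\pa)\,z_j&=\pa\,t^2\ell\,M_{j1}-\pa\,\ell^2M_{j2}+\pa\,t\,M_{j3}\qquad(1\le j\le r), \label{eb}\\
(\pa\,t-\pa)\,q_i&=\pa\,t\,z_i-\pa\qquad(1\le i\le r_1), \label{ec}\\
R&=\pa\,t^{-1}+\sum_{j=1}^r(\pa\,z_j+\pa\,z_j^{-1})+\sum_{i=1}^{r_1}(\pa\,q_i+\pa\,q_i^{-1}), \label{ed}\\
y&=\pa+R^{Nr}\Delta,\quad\text{where }\ \Delta=\sum_{j=1}^r(-1)^j\,t^{-Nj}(\pa\,z_j-\pa), \label{ee}\\
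\pa\,y^2+\pa\,y^{-1}&=\pa\,R+\pa\,t. \label{ef}
\end{align}
Parameters on the left of \eqref{ea}, \eqref{ed}, and \eqref{ee} have been divided out.
There are $r+r_1+4$ equations and as many unknowns, so \eqref{split} yields a posynomial system of polynomial size.
It is regular: if the monomials within each equation have equal values,
then \eqref{ea}, \eqref{ed}, and \eqref{ef} force all unknowns to equal $1$.
We show that the system is solvable for all parameters if and only if \eqref{sentence} is true.
The construction rests on the identity
\begin{equation} \label{identity}
t^3-1=t^2(1+t)-(1+t)^2+2t .
\end{equation}

{\em Suppose that the sentence is false},
and let $u_1,\ldots,u_{r_1}$ be values of the universal variables that cannot be completed.
Set the last parameter in each equation \eqref{eb} to $2$, the last one in \eqref{ec} to $u_i$, and all others to $1$.
Assume that there is a solution.
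If $t=1$, then $\ell=2$, \eqref{ec} gives $z_i=u_i$, and \eqref{eb} gives $M_{j1}+M_{j3}=2M_{j2}$ for all $j$.
This is impossible.
If $t\neq1$, then \eqref{eb} and \eqref{identity} give $z_j=1$, first for $j\le r_2$ and then for all $j$.
Hence $\Delta=0$ and $y=1$, and \eqref{ef} reads $2=R+t$.
This is impossible as well, since $R>2$ by \eqref{ed}.

{\em Suppose that the sentence is true}, and fix arbitrary parameters.
Let $y_0$ be the first parameter in \eqref{ee}, and let $g$ be the left-hand side of \eqref{ef} minus the right-hand side.
It suffices to find a continuous path of positive solutions of \eqref{ea}--\eqref{ed}, defined on a half-open interval,
such that, with $y$ given by \eqref{ee},
\begin{itemize}
\item[(a)] $y>0$ and $g<0$ at the starting point, and
\item[(b)] towards the open end, $t$ is bounded, $R\to\infty$, and $|y|\ge\kappa R$ for some $\kappa>0$.
\end{itemize}
Indeed, if $y$ vanishes somewhere on the path, then $g\to+\infty$ as its first zero is approached.
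Otherwise $y$ stays positive, and $g\to+\infty$ at the open end.
In both cases, $g$ has a zero at which $y>0$.

Equations \eqref{ea}--\eqref{ec} can be solved successively for rational functions $\ell(t)$, $z_j(t)$, and $q_i(t)$.
Comparing leading terms shows that all $z_j(t)$ and $q_i(t)$ have finite positive limits as $t\to\infty$.
We distinguish two cases.

{\em Case 1: Some $z_j(t)$ is not constant.}
Let $t_0\ge0$ be minimal such that all $z_j(t)$ and $q_i(t)$ are finite and positive for $t>t_0$.
Together with $\ell(t)$ and $R(t)$, they solve \eqref{ea}--\eqref{ed} on $(t_0,\infty)$.
As $t\to\infty$, $R$ stays bounded and $\Delta\to0$, so $y\to y_0$ and $g\to-\infty$.
Hence (a) holds if we start at a large value of $t$.

Now let $t$ decrease to $t_0$.
Either $t_0=0$, or some $z_j$ or $q_i$ has a zero or a pole at $t_0$.
By \eqref{ed}, $R\ge\kappa_1(t-t_0)^{-1}$ near $t_0$ for some $\kappa_1>0$.
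Let $H$ be the product of the fifth powers of the $r$ cubic polynomials on the left of \eqref{eb}.
Then $\deg H=15r$, and $H$ is a common denominator of the $z_j(t)$.
Since the $z_j(t)$ are bounded at infinity,
the $j$th bracket in $\Delta$ equals $p_j/H$ with a polynomial $p_j$ of degree less than $N$. Thus
\[
\Delta=\frac{1}{t^{Nr}H}\sum_{j=1}^r(-1)^j\,t^{N(r-j)}\,p_j .
\]
The summands involve disjoint sets of powers of $t$, and $p_j\neq0$ if $z_j$ is not constant.
Hence the sum is a nonzero polynomial of degree less than $Nr$,
and $|\Delta|\ge\kappa_2(t-t_0)^{Nr-1}$ near $t_0$ for some $\kappa_2>0$.
It follows that $R^{Nr}|\Delta|\ge\kappa_1^{Nr-1}\kappa_2R$, which gives (b).

{\em Case 2: All $z_j(t)$ are constant.}
Multiplying the unknowns by positive constants only changes the values of the parameters.
We may therefore assume that $\ell(t)=1+t$ and $z_j(t)=1$ for all $j$.
If $a_1,\ldots,a_5$ are the parameters in one of the equations \eqref{eb}, then
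\[
a_1t^3-a_2=a_3t^2(1+t)-a_4(1+t)^2+a_5t
\]
holds identically. This forces $a_1=a_2=a_3=a_4$ and $a_5=2a_4$.

We now leave the curve and put $t=1$ and $\ell=2$.
The equations \eqref{eb} become $M_{j1}+M_{j3}=2M_{j2}$, which is no condition for $j\le r_2$.
Each equation \eqref{ec} has a solution with $z_i>0$ and small $q_i>0$.
Since the sentence is true, these values $z_1,\ldots,z_{r_1}$ can be completed
by $z_{r_1+1},\ldots,z_{r_2}$ so that \eqref{eb} holds.
The unknowns $z_j$ with $j>r_2$ remain free. We fix all of them except $z_{r-1}$ and $z_r$.
Then $\Delta$ is an affine function of $z_{r-1}$ and $z_r$ whose two coefficients have opposite signs.
Hence $\Delta=0$ at points with $z_{r-1}$ and $z_r$ arbitrarily large.
There $y=y_0$ and $R$ is large, so (a) holds.
Starting from such a point, let $z_r\to\infty$.
Then $R\to\infty$ and $|\Delta|\to\infty$, which gives (b).
\end{proof}

\subsection{Main results}

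We translate the results on $F$ into statements about networks.
The first one is the exact form of \cite[Theorem~3.10]{MR}.

\begin{theorem} \label{main}
For a weakly reversible generalized chemical reaction network, the following statements are equivalent:
\begin{enumerate}
\item For all rate constants with $\tilde Z\neq\emptyset$, every class contains exactly one complex balancing equilibrium.
\item $\dim S=\dim\tilde S$, and {\rm(U)} and {\rm(P)} hold.
\end{enumerate}
If {\rm(U)} holds but Statement~2 fails, then for every choice of rate constants
some class contains no complex balancing equilibrium.
\end{theorem}

\begin{proof}
By Proposition~\ref{known}, the nonempty sets $\tilde Z$ that occur for the various rate constants
are precisely the sets $\{c^*\circ\e^z\mid z\in\tilde S^\bot\}$ with $c^*>0$.
Hence Statement~1 says that $F$ is bijective for all $c^*>0$, and the equivalence follows from Theorem~\ref{bij}.
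The last claim follows from Theorem~\ref{inj} and the implication $(3\Rightarrow4)$ in Theorem~\ref{bij}.
\end{proof}

If $\delta=\tilde\delta=0$, the two dimensions agree,
and Proposition~\ref{known} yields the following deficiency zero theorem.

\begin{corollary}
A weakly reversible network with $\delta=\tilde\delta=0$ has exactly one positive equilibrium in every class,
for all rate constants, if and only if {\rm(U)} and {\rm(P)} hold.
\end{corollary}

Existence alone is characterized under an assumption on the stoichiometry.

\begin{theorem} \label{mainex}
Consider a generalized mass action system with $\tilde Z\ne\emptyset$ and simplicial $S$,
for example, a conservative one with $S$ in general position.
Then every class contains a complex balancing equilibrium if and only if
$\sigma(S^\bot)_\ge\subseteq\sigma(\tilde S^\bot)$.
\end{theorem}

\begin{proof}
For $c^*\in\tilde Z$, existence in every class means that $F$ is surjective. Apply Theorem~\ref{simp}.
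\end{proof}

Without this assumption, existence is a much harder problem than unique existence.

\begin{theorem} \label{maincomp}
Given a weakly reversible network with rational complexes and kinetic complexes,
it is $\AER$-complete to decide whether every class contains at least one complex balancing equilibrium
for all rate constants with $\tilde Z\neq\emptyset$.
This remains true for conservative networks of reactions $X\rightleftharpoons X'$ with $\delta=\tilde\delta=0$.
With ``exactly one'' in place of ``at least one'', the problem lies in $\mathrm{coNP}$.
\end{theorem}

\begin{proof}
By Proposition~\ref{known}, the question is whether $F$ is surjective for all $c^*>0$.
Hardness follows from Theorem~\ref{hard} and Lemma~\ref{network}.
For membership, compute an integer basis of $\tilde S$.
We have to decide whether, for all $c^*,c'>0$, there is $x>0$ with $x-c'\in S$ and $x^b=(c^*)^b$ for all basis vectors $b$.
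With existential variables for repeated squaring, this is a universal-existential sentence of polynomial length.

For the last claim, we use Theorem~\ref{main}.
The dimensions can be compared in polynomial time,
and a sign vector that violates (U) or (P) is a certificate that can be checked by linear programming.
\end{proof}

In particular, if existence had a criterion that can be tested in $\mathrm{coNP}$, as (U) and (P) can,
then the polynomial hierarchy would collapse to its first level.

\section{Examples} \label{sec:exa}

We give three examples. The first concerns unique existence,
and the other two show that sign vectors do not determine existence in general.

\subsection{Nondegeneracy does not imply bijectivity} \label{exMHR}

According to \cite[Theorem~14]{MHR}, for $d=\tilde d$, the map $F$ is bijective for all $c^*>0$ if and only if
\begin{itemize}
\item[(i)] condition (U) holds,
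\item[(ii)] every nonzero element of $\sigma(\tilde S^\bot)_\ge$ lies above a nonzero element of $\sigma(S^\bot)_\ge$, and
\item[(iii)] for every $z\in\tilde S^\bot$ with a positive component,
some nonempty level set $\{i\mid z_i=\alpha\}$ with $\alpha>0$ is not the support of a nonnegative vector in $S$,
or some nonzero nonnegative vector in $S^\bot$ has its support in $\supp z$.
\end{itemize}
Example~20 of \cite{MHR}, which is also used in \cite{AMR}, is given by
\[
V^T=\begin{pmatrix}0&0&1&1&-1&0\\1&-1&0&0&0&-1\\0&0&1&-1&0&0\end{pmatrix},\qquad
\tilde V^T=\begin{pmatrix}1&1&0&0&-1&a\\1&-1&0&0&0&0\\0&0&1&-1&0&0\end{pmatrix}
\]
with $a>0$. It is claimed that bijectivity depends on $a$, although the sign vectors do not. We have
\[
F(\lambda)=\begin{pmatrix}
c_3^*\e^{\lambda_3}+c_4^*\e^{-\lambda_3}-c_5^*\e^{-\lambda_1}\\
c_1^*\e^{\lambda_1+\lambda_2}-c_2^*\e^{\lambda_1-\lambda_2}-c_6^*\e^{a\lambda_1}\\
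c_3^*\e^{\lambda_3}-c_4^*\e^{-\lambda_3}
\end{pmatrix}
\]
and $S=\{u\mid u_1=u_2+u_6,\ u_3=u_4,\ u_5=2u_3\}$.
Since $(2,1,1,1,2,1)^T\in S$, we get $C^\circ=\RR^3$ and $\sigma(S^\bot)_\ge=\{0\}$.
If $F_3(\lambda)=0$, then $F_1(\lambda)<2\sqrt{c_3^*c_4^*}$.
Hence $F$ is not surjective, whatever the values of $a$ and $c^*$.

Nevertheless, (i)--(iii) hold for $a=\frac12$.
The values of $F_3$, $F_1$, and $F_2$ determine $\lambda_3$, $\lambda_1$, and $\lambda_2$ in turn,
so (i) holds by Theorem~\ref{inj}.
The elements of $\tilde S^\bot$ are
\[
z=(\lambda_1+\lambda_2,\ \lambda_1-\lambda_2,\ \lambda_3,\ -\lambda_3,\ -\lambda_1,\ \lambda_1/2)^T .
\]
Only $z=0$ is nonnegative, which gives (ii).
For (iii), suppose that $z$ has a positive component
and that all its positive level sets are supports of nonnegative vectors in $S$.
Such a support contains all or none of the indices $3,4,5$, so $\lambda_3=0$ and $\lambda_1\ge0$.
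Further, it contains $1$ if and only if it contains $2$ or $6$.
If $\lambda_1=0$, the only positive level set is $\{1\}$ or $\{2\}$, which is impossible.
If $\lambda_1>0$, then $z_1=z_6=\lambda_1/2$ and $z_2=3\lambda_1/2$, so $\{2\}$ is a positive level set.
This is impossible as well.

The error lies in \cite[Lemma~11]{MHR}, which deduces properness from the behavior of $F$ along rays.
For $a=\frac12$ and $c^*=(1,\ldots,1)^T$, we have $|F|\to\infty$ along every ray from the origin.
However, $F\to(2,0,0)^T$ as $\lambda_1\to\infty$ along the curve $\lambda_3=0$, $2\sinh\lambda_2=\e^{-\lambda_1/2}$.
Condition (P) detects the failure for all $a$.
It is violated by $\tau=(+,+,0,0,-,+)^T$, since $\tau^+$ is the sign vector of $(2,1,0,0,0,1)^T\in S$.

We note that (P) implies (ii) and (iii), so these conditions remain necessary.
For conservative networks, $\tau^+\in\sigma(S)$ means $\tau^+=0$, and (P) reduces to (ii).
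In this case, the criterion of \cite{MHR} is correct.

\subsection{General position without conservation}

Let $V=(1,-1,-1)^T$ and $\tilde V=(a,b,-1)^T$ with $a,b>0$.
Then $S$ is in general position, $C^\circ=\RR$, and the sign vectors do not depend on $a$ and $b$. The map
\[
F(\lambda)=c_1^*\e^{a\lambda}-c_2^*\e^{b\lambda}-c_3^*\e^{-\lambda}
\]
is surjective if $a>b$, and it is bounded above if $a<b$.

\subsection{Conservation without general position}

For $\mu\in\{1,2\}$, consider the equations
\[
\pa\,\ell^{-1}+\pa\,(t/\ell)^\mu=1,\qquad
y=\pa+t^2(\pa+\pa\,t-\pa\,\ell),\qquad
\pa\,y^2+\pa\,y^{-1}=\pa\,t+\pa\,t^{-1}.
\]
Applying \eqref{split} to the last two gives a regular posynomial system with $d=5$ and $n=11$.
By Lemma~\ref{network}, we obtain two conservative networks with $\delta=\tilde\delta=0$ and the same $S$.
Their matrices $\tilde V$ differ by a factor $2$ in one row, so $\sigma(\tilde S)$ is the same as well.

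For $\mu=1$, set the last two parameters to $2$ and all others to $1$.
Then $\ell=1+t$ and $y=1$, and the third equation reads $2=2(t+t^{-1})$. There is no solution.

For $\mu=2$, let $a$ and $b$ be the parameters of the first equation. Then
\[
\ell=\frac{a+\sqrt{a^2+4bt^2}}{2}=\sqrt b\,t+\frac a2+\frac{a^2}{8\sqrt b\,t}+O(t^{-3})\qquad(t\to\infty).
\]
The term of order $t^{-1}$ cannot cancel in the second equation,
so $|y|\ge\kappa t$ for large $t$ and some $\kappa>0$.
As $t\to0$, $y$ has a positive limit, and the right-hand side of the third equation exceeds the left-hand side.
The inequality is reversed just before the first zero of $y$ or, if there is none, for large $t$.
Hence there is a solution for all parameters.

Thus the second network has a positive equilibrium in every class for all rate constants, and the first does not.

\section{Conclusion} \label{sec:con}

For generalized mass action systems, the existence of exactly one complex balancing equilibrium in every class,
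for all rate constants, depends only on the oriented matroids of the stoichiometric and kinetic-order subspaces.
Theorem~\ref{main} gives the precise conditions.
Existence alone has a criterion of the same kind for conservative networks in general position,
but it is $\AER$-complete in general.

Two questions remain open.
We do not know the complexity of existence for networks that are in general position but not conservative.
Also, conditions (U) and (P) concern only the number of equilibria,
and we have not studied their consequences for the dynamics.

\appendix

\section{Sign vectors}

For background on sign vectors, see \cite[Chapter~6]{Ziegler}.
The sets $\sigma(L)$ and $\sigma(L^\bot)$ determine each other \cite[Proposition~6.8]{Ziegler},
so (U) and (P) depend only on $\sigma(S)$ and $\sigma(\tilde S)$.
We use two elementary facts.

\begin{lemma} \label{gordan}
Let $L\subseteq\RR^n$ be a subspace and $N\subseteq\{1,\ldots,n\}$.
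Either there is $u\in L$ with $u_i>0$ for all $i\in N$,
or there is a nonzero $v\in L^\bot$ with $v\ge0$ and $\supp v\subseteq N$, but not both.
\end{lemma}

\begin{proof}
The orthogonal complement of the projection of $L$ to $\RR^N$ consists of the vectors of $L^\bot$ with support in $N$.
By Gordan's theorem, a subspace contains a positive vector
if and only if its orthogonal complement contains no nonzero nonnegative vector.
\end{proof}

\begin{lemma} \label{limit}
Let $(x^j)$ be a sequence at bounded distance from a subspace $L\subseteq\RR^n$, and let $\tau$ be a sign vector.
Suppose that $x_i^j\to+\infty$ if $\tau_i=+$, that $x_i^j\to-\infty$ if $\tau_i=-$,
and that $x_i^j$ is bounded if $\tau_i=0$. Then $\tau\in\sigma(L)$.
\end{lemma}

\begin{proof}
After a bounded change, we may assume $x^j\in L$.
Let $J=\{i\mid\tau_i=0\}$, let $\pi\colon L\to\RR^J$ be the coordinate projection,
and let $\iota\colon\pi(L)\to L$ be a linear right inverse.
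The vector $x^j-\iota(\pi(x^j))\in L$ vanishes on $J$ and differs from $x^j$ by a bounded amount.
For large $j$, its sign vector is $\tau$.
\end{proof}

\end{document}
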